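# The Siegel–Sternberg theorem in ultradifferentiable classes: a counterexample and a short proof of the sharp version

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pöschel's Siegel–Sternberg theorem asserts that a map of Denjoy–Carleman class $E^m$ with a nonresonant fixed point can be linearized in the class $E^{mw}$, where the weight $w$ accounts for the small divisors. We show that this is true when the linear part is a sink or a source, and false for every saddle. At a saddle the weight $v=mw$ has to be replaced, up to a bounded shift, by $k\mapsto v(\kappa k)$, where $\kappa\ge2$ is determined by the moduli of the eigenvalues. We give a short proof of the corrected theorem and show that $\kappa$ is optimal. The conjugacy is an explicit infinite composition. The proof uses no invariant manifolds, Whitney extension or differential equations.

## 1. Introduction

### 1.1 Pöschel's statement

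For a smooth map $f$ on an open subset of $\mathbb R^d$ put $[f]_k(z)=\|D^kf(z)\|/k!$, using the norm of multilinear maps. A *weight* is a positive sequence $v=(v_k)_{k\ge0}$. The map $f$ is of class $E^v$ if locally $[f]_k\le C^kv_k$ for all $k\ge1$. A formal series with homogeneous parts $\varphi_n$ is *of class $v$* if $\|\varphi_n\|\le C^nv_n$. The weight $k!^{s-1}$ gives the Gevrey class $G^s$.

Put $\alpha_k=v_k/v_{k-1}$. The weight $v$ is *log-convex* if $\alpha_k$ is nondecreasing. We call it *admissible* if it is log-convex and *strongly non-analytic*, which means that for some $S$
$$\sum_{k\ge n}\frac1{k\alpha_k}\le\frac S{\alpha_n}\qquad(n\ge1).\tag{1}$$
This forces $\alpha_k\to\infty$. For real $t\ge0$ we define $v(t)$ by interpolating $\log v$ linearly.

Let $g$ be a smooth map fixing $0\in\mathbb R^d$, and let $\Lambda=Dg(0)$ have eigenvalues $\lambda_1,\dots,\lambda_d$. We assume throughout that $\Lambda$ is *nonresonant*: $\lambda^k\ne\lambda_i$ for all $i$ and all $k\in\mathbb N^d$ with $|k|\ge2$. Set
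$$\Omega(q)=\max_{2\le|k|\le q}\ \max_i|\lambda^k-\lambda_i|^{-1}.$$
A weight $w$ *dominates* $\Omega$ if
$$\sum_{0\le\nu\le\log_2n}2^{-\nu}\log\Omega(2^{\nu+1})\le C+\frac{\log w_n}{n}\qquad(n\ge2).\tag{2}$$
Bruno's condition says that $w=1$ dominates $\Omega$.

A *linearization* of $g$ is a smooth germ $\varphi=\mathrm{id}+O(|z|^2)$ with $g\circ\varphi=\varphi\circ\Lambda$. Any smooth conjugacy can be put in this form by composing it with a linear map. By nonresonance the equation has a unique formal solution $\hat\varphi$ of this form.

The main theorem of Pöschel [17] is the following statement.

> **(P)** If $g$ is of class $E^m$, $w$ dominates $\Omega$, and $mw=(m_kw_k)$ is admissible, then $g$ has a linearization of class $E^{mw}$.

**Statement (P) is false, so it cannot be proved as it stands.** We begin with an example that can be checked by hand.

### 1.2 A counterexample

Let $(\lambda_1,\lambda_2,\lambda_3)=(e^{-1},e^{\sqrt2},e^{-\sqrt3})$ and
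$$g(z)=\big(\lambda_1z_1,\ \lambda_2z_2,\ \lambda_3z_3+h(z_1,z_2)\big),\qquad h(x,y)=\frac{e^{-1/|x|}}{1-y}.$$
This map is of class $G^2$, that is, $m_k=k!$. For $2\le|k|\le q$, the number $\log(\lambda^k/\lambda_i)$ is a nonzero algebraic integer in $\mathbb Q(\sqrt2,\sqrt3)$ whose conjugates are $O(q)$. Hence $\Omega(q)=O(q^3)$. So (P), with $w=1$, predicts a linearization of class $G^2$.

Let $\varphi=\mathrm{id}+f$ be any linearization. Since $h$ is flat at $0$, so is $f$. Consider the flat functions $f_{i,k}(x)=\partial_2^kf_i(x,0,0)/k!$ for $k\ge0$.

For $i=1,2$ the conjugacy equation gives $\lambda_if_{i,k}(x)=\lambda_2^kf_{i,k}(\lambda_1x)$. Iterating and using flatness, we get $f_{1,k}=f_{2,k}=0$. The third component therefore satisfies
$$\lambda_3f_{3,k}(x)+e^{-1/|x|}=\lambda_2^kf_{3,k}(\lambda_1x).$$
Iterate again, and keep only the term $j=\lceil\log k\rceil$. For $k\ge1$ this gives
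$$-f_{3,k}(x)=\sum_{j\ge0}\lambda_3^{-j-1}\lambda_2^{jk}\exp(-e^j/|x|)\ \ge\ k^{\sqrt2\,k}\exp(-ek/|x|).$$
For every small $x\ne0$ this grows faster than $C^kk!$. So $\varphi$ is not of class $G^2$ on any neighbourhood of $0$.

The proof in [17] breaks down in its last section, at the estimate $\|g\|^m_{K,r}\le\theta r$ with $\theta<1$. That estimate cannot hold when $\Lambda$ has an expanding direction.

The same computation applies to the time-one map of the vector field $-z_1\partial_1+\sqrt2z_2\partial_2+(h-\sqrt3z_3)\partial_3$. Thus the corresponding assertion of [21], that under Bruno's condition the Gevrey class is preserved, also fails at saddles.

### 1.3 The correct statement

A real nonresonant $\Lambda$ is invertible and hyperbolic. Indeed, $\lambda=0$ would give the resonance $\lambda^2=\lambda$, and $|\lambda|=1$ would give $\lambda^2\bar\lambda=\lambda$. Write $\mathbb R^d=X\oplus Y$ and $z=(x,y)$, with $X$ the stable and $Y$ the unstable subspace. We call $\Lambda$ a *sink* if $Y=0$, a *source* if $X=0$, and a *saddle* otherwise.

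For a saddle, let $a_-\le a_+$ be the extreme values of $-\log|\lambda_i|$ over the stable eigenvalues. Let $b_-\le b_+$ be the extreme values of $\log|\lambda_i|$ over the unstable ones. Put
$$\kappa=1+\max\Big(\frac{b_+}{a_-},\frac{a_+}{b_-}\Big)\ge2,\qquad \ell=\max\Big(\frac{a_++1}{a_-},\frac{b_++1}{b_-}\Big).$$

We also need the following condition on $m$:
$$m_{r_1}\cdots m_{r_p}\le C^nm_n\quad\text{whenever } r_i\ge2 \text{ and } \textstyle\sum_i(r_i-1)=n-1.\tag{F}$$
It follows by iteration from $m_rm_k\le C^rm_{r+k-1}$. So it holds for log-convex weights, and for the "strictly FdB" weights with which the proof in [17] works.

**Theorem 1.** *Let $g$ be of class $E^m$, let $w$ dominate $\Omega$, and let $v=mw$ be admissible.*

*(a) If $\Lambda$ is a sink or a source, then $g$ has a linearization of class $E^v$. Here it suffices that $v$ be log-convex.*

*(b) If $\Lambda$ is a saddle, diagonalizable over $\mathbb C$, and $m$ satisfies (F), then $g$ has a linearization $\varphi$ of class $E^u$, where*
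$$u_k=v(\kappa k+\ell).$$
*Moreover, $\varphi$ is of class $E^v$ outside $X\cup Y$, and its Taylor series at $0$ is of class $v$.*

**Theorem 2.** *Let $\Lambda$ be any nonresonant saddle and $v$ any admissible weight. There is a map $g$ of class $E^v$, with $g-\Lambda$ flat at $0$, that has the following property. For every linearization $\varphi$ of $g$, every neighbourhood of $0$ contains a point $p$ such that*
$$[\varphi]_k(p)\ge c^kv(\kappa k)\qquad\text{for some $c>0$ and all large $k$.}$$
*Consequently, (P) holds for all maps with a given linear part $\Lambda$ if and only if $\Lambda$ is a sink or a source.*

The shift $\ell$ does not change the class when $v_{k+1}\le C^{k+1}v_k$. For example, at a diagonalizable saddle satisfying Bruno's condition, maps of class $G^s$ with $s>1$ are linearizable in $G^{1+\kappa(s-1)}$, and in general in no smaller Gevrey class. We make no claim that condition (2) on $w$ is optimal.

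Diagonalizability is also used in [17], where it is said to follow from nonresonance. It does not, and Section 8 shows that it cannot be dropped from (b).

### 1.4 Earlier work and what is new

The analytic theorem is due to Siegel [18] and Bruno [4]. Bernard [2] gives a short account in dimension one. The smooth theorem is due to Sternberg [19, 20].

Formal ultradifferentiable linearizations were studied by Carletti and Marmi [6] and Carletti [5]. Gaivão and Morgadinho [8] recently gave a short proof for formal series in one variable. Fauvet, Menous and Sauzin [7] treat the analytic case in all dimensions by tree expansions, and suggest applying trees to Pöschel's theorem.

The only treatments we know that pass from formal series to ultradifferentiable conjugacies are those of Stolovitch [21] and Pöschel [17]. Both use an extension theorem, ultradifferentiable invariant manifolds, the homotopy method and the regularity of flows.

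Theorem 2 and the class in Theorem 1(b) appear to be new. Eigenvalue ratios like those in $\kappa$ are, however, familiar from finitely differentiable linearization [20, 1].

Our proof replaces the tools just listed by one cutoff lemma and one factorization. After a change of coordinates we write $g=G\circ\Lambda\circ F^{-1}$, where $F$ and $G$ equal the identity outside two cones that meet only at $0$. Each factor is removed by an infinite composition. The two steps do not interfere, because maps with disjoint supports commute.

Several ingredients are classical.

- Limits of $g^{-j}\circ\Lambda^j$ and the use of wedges go back to Sternberg. See also Nelson's wave operators [15].
- Section 3 uses trees, as in [5, 7], and the Siegel–Bruno idea of counting small divisors. A direct count replaces Bruno's induction. It also avoids the factor $2$ in the estimate of [17], which (2) does not absorb. The improved constant is known in the analytic case [6, 9, 7].
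- Lemma 3 is the standard majorant inequality, as in [17], together with the inverse function theorem of [12].
- The cutoffs of Section 5 are of the kind used by Bruna [3] and Petzsche [16]. Corollary 7(a) is the ultradifferentiable Borel theorem of [16].

All of these are proved below. Apart from calculus, the only result we quote is a textbook construction of cutoff functions.

## 2. Calculus in $E^v$

The letters $C$ and $c$ denote positive constants that are independent of the running indices and may change from line to line. To *rescale* $v$ is to replace $v_k$ by $aA^kv_k$ with $a,A>0$. This preserves the class $E^v$, log-convexity and admissibility. The classes do not depend on the norm on $\mathbb R^d$.

We use two elementary facts. First, a uniform limit of maps satisfying common bounds $[f]_k\le C^kv_k$ is smooth and satisfies the same bounds, by Arzelà–Ascoli. Second, if $f=O(|z|^n)$, then Taylor's formula gives
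$$[f]_k(z)\le2^n|z|^{n-k}\sup_{0\le t\le1}[f]_n(tz)\qquad(0\le k\le n).\tag{3}$$

**Lemma 3.** *Let $v$ be log-convex, rescaled so that $v_1=1$, and put $N_z(f,s)=\sum_{k\ge1}[f]_k(z)\,s^k/v_k$. Then*
$$N_z(f\circ h,s)\le N_{h(z)}\big(f,N_z(h,s)\big).\tag{4}$$
*The class $E^v$ is closed under composition and local inversion.*

*Proof.* The sequence $j\mapsto\log v_{j+1}$ is convex and vanishes at $0$, so it is superadditive. Hence $v_rv_{k_1}\cdots v_{k_r}\le v_k$ whenever $k_1+\dots+k_r=k$ and all $k_i\ge1$. Inequality (4) now follows from the chain rule
$$[f\circ h]_k(z)\le\sum_{r\ge1}\ \sum_{k_1+\dots+k_r=k}[f]_r(h(z))\,[h]_{k_1}(z)\cdots[h]_{k_r}(z).$$
A map is of class $E^v$ exactly when, locally, $N_z(f,s)$ is bounded for some $s>0$. In that case $N_z(f,s)=O(s)$. So (4) gives closure under composition.

For inversion it suffices to treat $\mathrm{id}-h$ with $h=O(|z|^2)$. On a small ball, and for some small $s$, we have $\|Dh\|\le1/4$ and $N_z(h,2s)\le s$. On the ball of half the radius, the maps $f_0=\mathrm{id}$, $f_{j+1}=\mathrm{id}+h\circ f_j$ converge uniformly to the inverse. By (4) and induction, $N_z(f_j,s)\le2s$. ∎

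## 3. The formal solution

**Proposition 4.** *If $\Lambda$ is diagonalizable over $\mathbb C$, $g$ is of class $E^m$, $m$ satisfies (F), and $w$ dominates $\Omega$, then $\hat\varphi$ is of class $mw$.*

*Proof.* Take complex coordinates in which $\Lambda$ is diagonal. For $|k|\ge2$, the coefficient $\varphi^i_k$ of $z^k$ in the $i$-th component of $\hat\varphi$ satisfies
$$(\lambda^k-\lambda_i)\varphi_k^i=\sum_{r\ge2}\ \sum_{i_1,\dots,i_r}\ \sum_{k_1+\dots+k_r=k}g^i_{i_1\dots i_r}\varphi^{i_1}_{k_1}\cdots\varphi^{i_r}_{k_r},\qquad|g^i_{i_1\dots i_r}|\le C^rm_r .$$

*Trees.* Iterating this recursion writes the part of degree $n$ as a sum of monomials. They are indexed by plane rooted trees with $n$ leaves, in which each vertex $\sigma$ has a label $i(\sigma)\in\{1,\dots,d\}$ and each internal vertex has $r_\sigma\ge2$ children. Summing over internal vertices, we have
$$\textstyle\sum_\sigma(r_\sigma-1)=n-1.\tag{5}$$
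Such a tree has fewer than $2n$ vertices, so there are at most $C^n$ trees.

Let $k(\sigma)\in\mathbb N^d$ count the labels of the leaves of the subtree rooted at $\sigma$. The coefficient of the monomial of a tree is a product over its internal vertices. The factor at $\sigma$ is a coefficient of $g$ of order $r_\sigma$, divided by $\lambda^{k(\sigma)}-\lambda_{i(\sigma)}$. By (5) and (F), the numerators contribute at most $C^nm_n$. It remains to show that the denominators contribute at most $C^nw_n$.

*Counting.* For $\xi\in\mathbb C\setminus\{0\}$ let $\langle\xi\rangle=\min(1,|\operatorname{Log}\xi|)$, with the principal logarithm. This is comparable to $\min(1,|\xi-1|)$, and $\langle\xi/\xi'\rangle\le\langle\xi\rangle+\langle\xi'\rangle$. Since $\Omega(q)\ge\Omega(2)$, there is a constant $A$ such that
$$\langle\lambda^k/\lambda_i\rangle\ge\frac1{A\Omega(q)}\qquad(2\le|k|\le q).\tag{6}$$
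Put $\xi_\sigma=\lambda^{k(\sigma)}/\lambda_{i(\sigma)}$, which equals $1$ at a leaf. Fix $q\ge2$, and call an internal vertex *small* if
$$1/\langle\xi_\sigma\rangle>(q+1)A\Omega(q).$$

From a small vertex $\sigma$, descend along every branch to the next small vertex or leaf. This cuts out a subtree with endpoints $\tau_1,\dots,\tau_p$, where $p\ge2$. Since $k(\sigma)=\sum_jk(\tau_j)$,
$$\frac{\lambda_{i(\tau_1)}\cdots\lambda_{i(\tau_p)}}{\lambda_{i(\sigma)}}=\frac{\xi_\sigma}{\xi_{\tau_1}\cdots\xi_{\tau_p}} .$$
If $p\le q$, the right side has $\langle\cdot\rangle<1/(A\Omega(q))$, contradicting (6). So $p-1\ge q$.

Now $p-1$ is the contribution to (5) of the internal vertices of this subtree, and different small vertices give disjoint sets of internal vertices. Hence there are at most $(n-1)/q$ small vertices.

*Summing.* Order the internal vertices by decreasing $1/\langle\xi_\sigma\rangle$. For the $j$-th one we have $j<n$. Choose $\nu\ge0$ with $2^\nu<n/j\le2^{\nu+1}$. By the count, the $j$-th vertex is not small for $q=2^{\nu+1}$. Each $\nu$ arises from at most $n/2^\nu$ values of $j$. Therefore, by (2),
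$$\sum_\sigma\log\frac1{\langle\xi_\sigma\rangle}\le n\sum_{0\le\nu\le\log_2n}2^{-\nu}\log\big((2^{\nu+1}+1)A\Omega(2^{\nu+1})\big)\le Cn+\log w_n .$$
Since $|\lambda^{k(\sigma)}-\lambda_{i(\sigma)}|\ge c\langle\xi_\sigma\rangle$, this is the required bound. ∎

The proof applies equally to holomorphic germs. For $m=w=1$ it gives the Siegel–Bruno theorem.

## 4. Infinite compositions; sinks and sources

**Lemma 5.** *Let $u$ be log-convex, let $h=O(|z|^2)$, and put $h_j=\Lambda^{-j}\circ h\circ\Lambda^j$. Suppose that all $h_j$, $j\ge0$, are defined on one ball $U$ about $0$ and satisfy there*
$$[h_j]_k\le2^{-j}C^ku_k\qquad(k\ge1).\tag{7}$$
*Then the maps $P_j=(\mathrm{id}+h_0)\circ\dots\circ(\mathrm{id}+h_{j-1})$ converge near $0$ to a map $P=\mathrm{id}+O(|z|^2)$ of class $E^u$, and*
$$P=(\mathrm{id}+h)\circ\Lambda^{-1}\circ P\circ\Lambda.$$

*Proof.* Rescale so that $u_1=1$, and define $N$ with the weight $u$. With $C$ as in (7), put
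$$\varepsilon_j=2^{1-j}C,\qquad s_0=\frac1{2C},\qquad M=\prod_{j\ge0}(1+\varepsilon_j).$$
On $U$ the map $\mathrm{id}+h_j$ fixes $0$ and is $(1+\varepsilon_j)$-Lipschitz. It also satisfies $N_z(\mathrm{id}+h_j,s)\le(1+\varepsilon_j)s$ for $s\le s_0$.

Hence all $P_j$ are defined on $M^{-1}U$, and there
$$|P_{j+1}(z)-P_j(z)|\le M\varepsilon_j|z|,\qquad N_z(P_j,s_0/M)\le s_0,$$
the second bound by (4). So $P_j$ converges uniformly to a map of class $E^u$ tangent to the identity. Finally, let $j\to\infty$ in $P_{j+1}=(\mathrm{id}+h)\circ\Lambda^{-1}\circ P_j\circ\Lambda$. ∎

We shall verify (7) by means of the inequality
$$[h_j]_k(z)\le\|\Lambda^{-1}\|^j\,\|\Lambda\|^{jk}\,[h]_k(\Lambda^jz).\tag{8}$$

**Proof of Theorem 1(a).** By (2) we have $w_n\ge c^n$, so $g$ is of class $E^v$. Since $g$ and $g^{-1}$ have the same linearizations, we may assume that $\Lambda$ is a sink. Choose a norm with $\theta=\|\Lambda\|<1$, and choose $n\ge2$ with $\theta^n\|\Lambda^{-1}\|\le1/2$.

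After conjugating by a Taylor polynomial of $\hat\varphi$, we have $g^{-1}\circ\Lambda=\mathrm{id}+h$, where $h=O(|z|^n)$ is of class $E^v$. By (3) and (8), on a small ball,
$$[h_j]_k\le\|\Lambda^{-1}\|^j\theta^{j\max(k,n)}C^kv_k\le2^{-j}C^kv_k .$$
Lemma 5 gives $P$ of class $E^v$ with $P=g^{-1}\circ P\circ\Lambda$. ∎

## 5. A cutoff lemma

We quote the following construction by iterated convolution [11, Theorem 1.4.2]. Let $K\subset\mathbb R^d$ be compact, and let $\delta_1\ge\delta_2\ge\dots>0$ with $\sum\delta_i<\delta$. Then there is a smooth function $\beta$, equal to $1$ near $K$ and supported in the open $\delta$-neighbourhood of $K$, such that
$$\|D^k\beta\|\le\frac{C^k}{\delta_1\cdots\delta_k}\qquad(k\ge0).$$
The constant $C$ depends only on $d$ and the norm.

**Lemma 6.** *Let $v$ be admissible and $\eta>0$. There is a constant $C$ with the following property. Let $K$ be compact, $n\ge1$, and $\alpha_n\le1/\rho\le\alpha_{n+1}$. Then there is a smooth function $\beta$, equal to $1$ near $K$ and supported in the open $\eta\rho$-neighbourhood of $K$, such that the bounds*
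$$[f]_k\le6^{-n}\begin{cases}v_n\rho^{n-k},&0\le k\le n,\\ v_k,&k\ge n\end{cases}\tag{9}$$
*on the support of $\beta$ imply $[\beta f]_k\le2^{-n}C^kv_k$ for all $k\ge0$.*

*Proof.* Put $\gamma=\eta/(S+2)$. Take $\delta_i=\gamma\rho/n$ for $i\le n$, and $\delta_i=\gamma/(i\alpha_i)$ for $i>n$. This sequence is nonincreasing. By (1), its sum is at most $\gamma(1+S)\rho<\eta\rho$. Let $\beta$ be the corresponding cutoff, and put
$$B_k=\prod_{i=1}^k\max(1/\rho,\alpha_i).$$
Since $n^j/j!\le e^n$ for all $j$, we have $[\beta]_k\le C^ke^nB_k$.

Hypothesis (9) says precisely that $[f]_k\le6^{-n}v_n\rho^nB_k$. We have $B_jB_{k-j}\le B_k$, because the factors are nondecreasing. We also have $v_n\rho^nB_k\le v_k$, because $\alpha_i\rho\le1$ for $i\le n$. By Leibniz' rule,
$$[\beta f]_k\le\sum_{j=0}^k[\beta]_j[f]_{k-j}\le(k+1)C^k(e/6)^nv_k.\qquad∎$$

For a saddle, give $X\oplus Y$ a norm of the form $|z|=\max(|x|,|y|)$, and let $\Gamma(t)$ be the cone $\{|y|\le t|x|\}$.

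**Corollary 7.** *Let $v$ be admissible.*

*(a) Every formal series $\sum_{n\ge1}\varphi_n$ of class $v$ is the Taylor series of a map of class $E^v$.*

*(b) Let $h$ be of class $E^v$ and flat at $0$, and let $0<t<t'$. There is a map $\tilde h$ of class $E^v$, flat at $0$, which vanishes outside $\Gamma(t')$ and equals $h$ on $\Gamma(t)$ near $0$.*

*Proof.* (a) Rescale $v$ so that $\|\varphi_n\|\le12^{-n}v_n$. Let $\beta_n$ be the cutoff of Lemma 6 for $K=\{0\}$, $\rho=1/\alpha_n$ and $\eta=1$. By (3), $\varphi_n$ satisfies (9) for $|z|\le\rho$. So $\sum\beta_n\varphi_n$ converges with all derivatives and has the required properties.

(b) Rescale $v$ so that $[h]_k\le12^{-k}v_k$ near $0$ for $k\ge1$. For small $\rho$, choose $n$ with $\alpha_n\le1/\rho\le\alpha_{n+1}$. Then $n\to\infty$ as $\rho\to0$. By (3), $h$ satisfies (9) for $|z|\le\rho$.

For large $j$, let $\beta_j$ be the cutoff for $\rho=2^{-j}$ and
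$$K_j=\Gamma(t)\cap\{\rho/4\le|z|\le\rho/2\}.$$
Here $\eta$ is independent of $j$ and so small that $\beta_j$ is supported in $\Gamma(t')\cap\{\rho/5<|z|<3\rho/4\}$. Cutoffs whose indices have the same parity then have disjoint supports.

Put $h'=\sum_{j\text{ even}}\beta_jh$. On the support of $\beta_j$, with $j$ even, we have $[h']_k\le2^{-n}C^kv_k$. So all derivatives of $h'$ tend to $0$ at the origin, and $h'$ is flat and of class $E^v$.

Repeat the construction with $h-h'$ in place of $h$ and with odd $j$, and call the result $h''$. Then $h-h'-h''$ vanishes on $K_j$ for all large $j$. Take $\tilde h=h'+h''$. ∎

## 6. Saddles

If $\Lambda$ is diagonalizable, we can choose the norms on $X$ and $Y$ so that
$$e^{-a_+}|x|\le|\Lambda x|\le e^{-a_-}|x|,\qquad e^{b_-}|y|\le|\Lambda y|\le e^{b_+}|y|.\tag{10}$$
For a general saddle the same is true after an arbitrarily small change of $a_\pm$ and $b_\pm$, and hence of $\kappa$ and $\ell$.

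**Proposition 8.** *Let $\Lambda$ be a saddle satisfying (10), and let $v$ be admissible. Suppose that $g$ is of class $E^v$ and $\hat\varphi$ is of class $v$. Then $g$ has a linearization of class $E^u$, with $u_k=v(\kappa k+\ell)$, which is of class $E^v$ outside $X\cup Y$.*

*Proof.* We work with germs at $0$ and write composition as juxtaposition. The weight $u$ is log-convex, and $E^v\subset E^u$.

By Corollary 7(a) there is a map $\psi$ of class $E^v$ with Taylor series $\hat\varphi$. Replacing $g$ by $\psi^{-1}g\psi$, we may assume that $g-\Lambda$ is flat at $0$.

*Step 1: factorization.* Put $\theta=\max(e^{-a_-},e^{-b_-})<1$. The closed cones
$$\Gamma_s=\Gamma(\theta),\qquad\Gamma_u=\{|x|\le|y|\}$$
meet only at $0$. Apply Corollary 7(b) to $g^{-1}\Lambda-\mathrm{id}$. This gives a germ $F$ that equals $g^{-1}\Lambda$ on $\Gamma(\theta^2)$ and the identity outside $\Gamma_s$. Define $G$ by
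$$g=G\Lambda F^{-1}.$$
If $z\notin\Gamma_u$, then $\Lambda^{-1}z\in\Gamma(\theta^2)$ by (10), and so $G(z)=gF\Lambda^{-1}(z)=z$. Thus $G$ is the identity outside $\Gamma_u$.

Both $F-\mathrm{id}$ and $G-\mathrm{id}$ are flat at $0$ and of class $E^v$. Fix a small ball $U$ about $0$, of radius at most $1$, on which their $E^v$ bounds hold. Extend each of them by zero to the whole complement of its cone.

*Step 2: removing one factor.* Let $h=F-\mathrm{id}$. By (3),
$$[h]_k(z)\le C^tv(t)\,|z|^{t-k}\qquad(z\in U)$$
for all integers $t\ge k\ge1$. The same holds for real $t\ge k$, since the logarithm of the right side is affine in $t$ between integers.

Let $z\in U$. If $\Lambda^jz\notin\Gamma_s$, then $h_j$ vanishes near $z$. Otherwise $|\Lambda^jz|=|\Lambda^jx|\le e^{-ja_-}|z|$, and (8) with $t=\kappa k+\ell$ gives
$$[h_j]_k(z)\le e^{j(a_++kb_+-(t-k)a_-)}\,C^tv(t)\le e^{-j}C^{\kappa k+\ell}u_k .$$
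The last inequality holds because $(\kappa-1)a_-\ge b_+$ and $\ell a_-\ge a_++1$.

Lemma 5 now gives $P$ of class $E^u$ with $P=F\Lambda^{-1}P\Lambda$. Since $\Lambda^{-j}\Gamma_s\subset\Gamma_s$, the map $P$ is the identity outside $\Gamma_s$.

The same argument applies to $G$, $\Lambda^{-1}$ and $\Gamma_u$, because $(\kappa-1)b_-\ge a_+$ and $\ell b_-\ge b_++1$. It gives $Q$ of class $E^u$, equal to the identity outside $\Gamma_u$, with $Q=G\Lambda Q\Lambda^{-1}$. We rewrite the two identities as
$$\Lambda F^{-1}P=P\Lambda,\qquad G\Lambda Q=Q\Lambda .$$

*Step 3: combining the two.* A diffeomorphism germ that is the identity outside a cone maps that cone into itself. As $\Gamma_s\cap\Gamma_u=\{0\}$, the germs $P$ and $G$ commute. Therefore
$$g\,PQ=G\,\Lambda F^{-1}P\,Q=GP\Lambda Q=P\,G\Lambda Q=PQ\,\Lambda .$$
So $PQ$ is a linearization of class $E^u$.

Near a point outside $X$ only finitely many $h_j$ are nonzero, so $P$ is of class $E^v$ there. Likewise $Q$ is of class $E^v$ outside $Y$. Finally, $PQ$ equals $P$ outside $\Gamma_u$ and equals $Q$ outside $\Gamma_s$. So $PQ$ is of class $E^v$ outside $X\cup Y$. The original map is linearized by $\psi PQ$. ∎

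**Proof of Theorem 1(b).** As in part (a), $g$ is of class $E^v$. By Proposition 4, $\hat\varphi$ is of class $v$. Apply Proposition 8. ∎

Every weight with $\alpha_k/k$ nondecreasing is admissible, with $S=2$. So every positive sequence is bounded above by an admissible weight. Hence Theorem 1(a) and Proposition 8 also contain Sternberg's $C^\infty$ theorem, with Jordan blocks allowed.

## 7. Proof of Theorem 2

The idea is to place small shears along one orbit in $X$. Their contributions to the conjugacy simply add up.

Replacing $\Lambda$ and $g$ by their inverses if necessary, assume that $\kappa=1+b_+/a_-$. Put $\theta=e^{-a_-}$.

On some invariant line or plane in $X$, the map $\Lambda$ is $\theta$ times an isometry of a suitable inner product. Extend this inner product to $\mathbb R^d$, and let $p_0$ be a unit vector in that line or plane. The points $p_i=\Lambda^ip_0$ then satisfy $|p_i|=\theta^i$ for all $i\in\mathbb Z$.

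The same reasoning for the transpose of $\Lambda$ gives a linear form $L$, vanishing on $X$, with $\|L\|=1$ and
$$\|L\circ\Lambda^j\|\ge c\,e^{jb_+}=c\,\theta^{-j(\kappa-1)}\qquad(j\ge0).\tag{11}$$

*The map.* For each large $k$ put
$$n=\lceil\kappa k\rceil,\qquad\rho=1/\alpha_n,\qquad c_k=12^{-n}v_n\rho^{n-k},$$
and choose $i=i(k)$ with $\theta\rho/2<\theta^i\le\rho/2$. Let $\beta_k$ be the cutoff of Lemma 6 for $K=\{p_i\}$ and $\eta=\theta(1-\theta)/2$. Its support lies in $\{0<|z|\le\rho\}$ and contains no other point of the orbit.

The polynomial map $c_kL(z)^kp_0$ satisfies (9) for $|z|\le\rho$. Hence the series
$$h(z)=\sum_kc_k\,\beta_k(z)\,L(z)^k\,p_0$$
converges with all derivatives to a map of class $E^v$. This map is flat at $0$ and vanishes on $X$. Let $g=\Lambda\circ(\mathrm{id}+h)^{-1}$. Then $g$ is of class $E^v$, and $g=\Lambda$ on $X$.

*The jets of any linearization.* Let $\varphi$ be a linearization of $g$, and fix $p=p_r$ with $r$ large. Define $h_j$ and $P_j$ as in Lemma 5. The forward orbit of $p$ stays in the region where the conjugacy equation holds. So, as germs at $p$,
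$$P_j=g^{-j}\circ\Lambda^j=\varphi\circ\big(\Lambda^{-j}\circ\varphi^{-1}\circ\Lambda^j\big).$$
By uniqueness of the formal solution, $\varphi^{-1}-\mathrm{id}$ is flat at $0$. Since $|\Lambda^jp|\le\theta^j$, inequality (8) shows that each derivative at $p$ of the map in parentheses, including its value, tends to that of the identity. Hence
$$D^k\varphi(p)=\lim_{j\to\infty}D^kP_j(p).$$

Near $p$, the map $h_j$ is the finite sum
$$h_j(z)=\sum_{k:\ i(k)=r+j}c_k\,L(\Lambda^jz)^k\,p_{-j}.$$
These germs depend only on $y$ and take values in $X$. Therefore $P_j=\mathrm{id}+h_0+\dots+h_{j-1}$ near $p$.

The term with index $k$ is homogeneous of degree $k$ in $z-p$. For large $k$ put $j=i(k)-r\ge0$, so that $\theta^j\le\theta^{-r}\rho$. By (11), with a new constant $c$ depending on $r$,
$$[\varphi]_k(p)=c_k\,\|L\circ\Lambda^j\|^k\,\theta^{-j}\ \ge\ c^k\,v_n\,\rho^{\,n-\kappa k}=c^k\,v(\kappa k).$$
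The last equality holds because $v(t)=v_n\alpha_n^{t-n}$ for $n-1\le t\le n$. This proves the lower bound.

*Failure of (P) at every saddle.* Choose an admissible weight $w$ dominating $\Omega$, as we may by the remark at the end of Section 6. Put $m=w^2$. Then $m$ and $mw=w^3$ are admissible as well.

Apply the construction with $v=m$. Since $\kappa\ge2$, for large $k$ we have
$$m(\kappa k)\ge m_{2k}\ge m_k^2/m_0=w_k^4/m_0 .$$
As $w_k^{1/k}\to\infty$, no linearization is of class $E^{mw}$. Together with Theorem 1(a), this proves the last assertion of Theorem 2. ∎

## 8. Diagonalizability is needed in Theorem 1(b)

Jordan blocks are a known source of divergence; see [10]. Here is an example in our setting. With $\lambda_1,\lambda_2,\lambda_3$ as in Section 1.2, let
$$\Lambda(z_0,z_1,z_2,z_3)=\big(\lambda_1z_0,\ \lambda_1(z_1+z_0),\ \lambda_2z_2,\ \lambda_3z_3\big).$$
The function $\Omega$ is unchanged, so $w=1$ dominates it. For integers $p\ge2$ put
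$$q_p=\lfloor(p-\sqrt3)/\sqrt2\rfloor,\qquad t_p=\lambda_1^p\lambda_2^{q_p}/\lambda_3\in(e^{-\sqrt2},1).$$
Let $g$ be the analytic map obtained by adding $\sum_pz_1^pz_2^{q_p}$ to the last component of $\Lambda$. The last component of $\hat\varphi$ is then
$$z_3-\lambda_3^{-1}\sum_{p\ge2}\sum_{j\ge0}t_p^{\,j}(z_1+jz_0)^pz_2^{q_p}.$$
The monomial $z_0^pz_2^{q_p}$ has degree at most $2p$, and the term $j=p$ shows that its coefficient has modulus at least $(e^{-\sqrt2}p)^p$. So no linearization is of class $G^s$ with $s<3/2$. Without diagonalizability, Theorem 1(b) with $m_k=k!^\varepsilon$ would give one of class $G^{1+\kappa\varepsilon}$ for every $\varepsilon>0$.

## References

Background on the classes $E^v$ can be found in [13, 14].

1. A. Banyaga, R. de la Llave, C. E. Wayne, *Cohomology equations near hyperbolic points and geometric versions of Sternberg linearization theorem*, J. Geom. Anal. 6 (1996), 613–649.
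2. P. Bernard, *The Siegel–Bruno linearization theorem*, Regul. Chaotic Dyn. 28 (2023), 756–762.
3. J. Bruna, *An extension theorem of Whitney type for non quasi-analytic classes of functions*, J. London Math. Soc. 22 (1980), 495–505.
4. A. D. Bruno, *Analytic form of differential equations*, Trans. Moscow Math. Soc. 25 (1971), 131–288.
5. T. Carletti, *The Lagrange inversion formula on non-Archimedean fields. Non-analytical form of differential and finite difference equations*, arXiv:math/0110135.
6. T. Carletti, S. Marmi, *Linearization of analytic and non-analytic germs of diffeomorphisms of $(\mathbb C,0)$*, Bull. Soc. Math. France 128 (2000), 69–85.
7. F. Fauvet, F. Menous, D. Sauzin, *Explicit linearization of multi-dimensional germs and vector fields through Ecalle's tree expansions*, arXiv:2507.13216.
8. J. P. Gaivão, T. Morgadinho, *A KAM-type proof of the Siegel–Brjuno linearization theorem in ultradifferentiable classes*, arXiv:2612.15299.
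9. A. Giorgilli, U. Locatelli, M. Sansottera, *Improved convergence estimates for the Schröder–Siegel problem*, Ann. Mat. Pura Appl. 194 (2015), 995–1013.
10. T. Gramchev, M. Yoshino, *Simultaneous reduction to normal forms of commuting singular vector fields with linear parts having Jordan blocks*, Ann. Inst. Fourier 58 (2008).
11. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.
12. H. Komatsu, *The implicit function theorem for ultradifferentiable mappings*, Proc. Japan Acad. Ser. A 55 (1979), 69–72.
13. H. Komatsu, *Ultradistributions I. Structure theorems and a characterization*, J. Fac. Sci. Univ. Tokyo Sect. IA 20 (1973), 25–105.
14. S. Mandelbrojt, *Séries adhérentes, régularisation des suites, applications*, Gauthier-Villars, 1952.
15. E. Nelson, *Topics in Dynamics I: Flows*, Princeton University Press, 1969.
16. H.-J. Petzsche, *On E. Borel's theorem*, Math. Ann. 282 (1988), 299–313.
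17. J. Pöschel, *On the Siegel–Sternberg linearization theorem*, arXiv:1702.03691; J. Dynam. Differential Equations 33 (2021), 1399–1425. Our comments refer to the arXiv text, Version 4.1.
18. C. L. Siegel, *Iteration of analytic functions*, Ann. of Math. 43 (1942), 607–612.
19. S. Sternberg, *Local contractions and a theorem of Poincaré*, Amer. J. Math. 79 (1957), 809–824.
20. S. Sternberg, *On the structure of local homeomorphisms of Euclidean $n$-space, II*, Amer. J. Math. 80 (1958), 623–631.
21. L. Stolovitch, *Smooth Gevrey normal forms of vector fields near a fixed point*, Ann. Inst. Fourier 63 (2013), 241–267.
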